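\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\poa}{{\rm PoA}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\fs}[1]{f^\star_{#1}}
\newcommand{\aopt}{a_{\rm o}}
\newcommand{\ku}{{k_{\rm u}}}
\newcommand{\kd}{{k_{\rm d}}}
\newcommand{\km}{{k_M}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
{\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}}

\begin{document}

\title{\LARGE \bf Learning the Cardinality in Covering Problems:\\ A Short Proof via Resource Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a covering problem, agents choose sets of resources and the system collects the value of every resource chosen at least once. The best local utility functions for this task depend on the cardinality, the largest number of agents that can share a resource. Paccagnan and Marden showed that this number need not be known. If each resource uses the design that is optimal for the largest load it has seen, best responses converge, and the limit has the guarantee of the optimal design for the true cardinality. We give a short and self-contained proof of this theorem. We write the optimal design as a series, whose properties can be read off term by term, and we put a price on each resource, which reduces the efficiency analysis to a chain of two inequalities. The same tools give a short proof of the risk-reward tradeoff that arises when only a bound on the cardinality is available.
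\end{abstract}

\section{Introduction}
\IEEEPARstart{O}{ne} way to control a multiagent system is to give each agent a local utility function and let the agents improve their own utilities in turn \cite{MW13}. The design is then judged by the worst equilibrium it admits. Good designs are often tuned to a global parameter that no single agent observes, and one would like to know whether the agents can do without it.

Covering problems are a basic test case. Here the parameter is the \emph{cardinality} $k$, the largest number of agents that can select one resource, and Gairing \cite{Gairing09} found the optimal design for each $k$. Paccagnan and Marden \cite{PM} proposed an algorithm in which every resource treats the largest load it has seen so far as if it were $k$. Their main theorem \cite[Thm.~2]{PM} states that the algorithm converges and loses nothing, in the worst case, against a designer who knows $k$.

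This note offers a simpler proof of that theorem. Its contributions are the following.
\begin{itemize}
\item[i)] We express the rule used by the algorithm, including its constant tail, as one series. Shifting the series gives a recursion, and comparing terms gives monotonicity in both the load and the cardinality (Proposition~\ref{prop:series}).
\item[ii)] We bound the optimal welfare by a sum of resource prices and equilibrium utilities (Lemma~\ref{lem:price}). With i) and one small example, this proves the full theorem without using any earlier efficiency result (Theorem~\ref{thm:alg}).
\item[iii)] We reprove the risk-reward tradeoff \cite[Thm.~1]{PM}, by observing that the aggressive design studied there is one optimal rule followed by a multiple of another (Proposition~\ref{prop:splice} and Theorem~\ref{thm:tradeoff}).
\end{itemize}

Section~\ref{sec:model} fixes the model and reviews earlier proofs. Section~\ref{sec:learning} treats the learning algorithm and Section~\ref{sec:tradeoff} the tradeoff. Proofs are in the appendices. The main theorem needs only the first three proofs of Appendix~\ref{app:A}.

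\subsection*{Notation}
We write $\mathbb{N}=\{1,2,\dots\}$, $[p]=\{1,\dots,p\}$ and $[p,q]=\{p,\dots,q\}$. The allocation obtained from $a$ when agent $i$ switches to $b^i$ is $(b^i,a^{-i})$.

\section{Covering problems as games}
\label{sec:model}
We first recall the setting of \cite{PM}, and then describe how its guarantees have been proved so far.

\subsection{Model}
A \emph{covering problem} has agents $i\in[n]$, a finite set $\mR$ of resources with values $v_r\ge0$, and a non-empty action set $\mA^i\subseteq 2^{\mR}$ for each agent. In an allocation $a\in\mA=\mA^1\times\dots\times\mA^n$, the \emph{load} $|a|_r$ is the number of agents $i$ with $r\in a^i$, and the welfare is
\[
W(a)=\sum_{r:\,|a|_r\ge1}v_r .
\]
We let $\aopt$ be a maximiser of $W$, and assume $W(\aopt)>0$ so that efficiency ratios are defined. The \emph{cardinality} of the problem is $\max_{r\in\mR,\,a\in\mA}|a|_r$.

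A \emph{distribution rule} is a non-increasing function $f:\mathbb{N}\to\mathbb{R}_{\ge0}$ with $f(1)=1$. \emph{A rule specified only on $[\ell]$ is always extended by $f(j)=f(\ell)$ for $j>\ell$.} Placing a rule $f_r$ on each resource defines a game with utilities
\[
u^i(a)=\sum_{r\in a^i}v_rf_r(|a|_r).
\]
An allocation $a$ is a (pure Nash) \emph{equilibrium} if $u^i(a)\ge u^i(b^i,a^{-i})$ for all $i$ and all $b^i\in\mA^i$.

The \emph{price of anarchy} $\poa(f,k)$ is the infimum of $W(a)/W(\aopt)$ over all problems of cardinality $k$ and all equilibria $a$ of the game with $f$ on every resource.\footnote{One may also fix the number of agents at any $n\ge k$. Our worst case examples have $k$ agents, and idle agents can be added.} For any rule $f$ we put
\[
\Delta_f(j)=jf(j)-f(j+1),\qquad j\in\mathbb{N}.
\]

\subsection{Related Work and Existing Proofs}
Gairing \cite{Gairing09} showed that $\poa(f,\ell)$, $\ell\ge2$, is maximised by
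\begin{equation}
\label{eq:gairing}
\fs{\ell}(j)=(j-1)!\,
\frac{\frac{1}{(\ell-1)(\ell-1)!}+\sum_{i=j}^{\ell-1}\frac1{i!}}
{\frac{1}{(\ell-1)(\ell-1)!}+\sum_{i=1}^{\ell-1}\frac1{i!}},
\quad j\in[\ell].
\end{equation}
We take \eqref{eq:gairing} as a definition and set $\fs{0}=\fs{1}\equiv1$. With our extension convention, $\fs{\ell}$ is the rule called $f^{\rm alg}_\ell$ in \cite{PM}. The exact price of anarchy of a general rule is given in \cite{RPM,PartII}. Coefficients closely related to \eqref{eq:gairing} appear in the local search algorithm of Filmus and Ward \cite{FW12}.

The proof in \cite{PM} imports the recursion, the monotonicity and the price of anarchy of $\fs{\ell}$ from this literature. It sums the equilibrium conditions, and sorts the resources by load and by whether the equilibrium, the optimum or both cover them. The resulting sums are bounded through two families of inequalities, each checked by cases \cite[Lem.~5]{PM}.

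The closest later approaches are the linear programs of \cite{PartI,PartII} and generalized smoothness \cite{CPM}, which allows different rules on different resources. They require an inequality for each combination of equilibrium load, optimal load and overlap. Their price of anarchy bounds range over all loads, so they do not apply as stated to $\fs{\ell}$ beyond load $\ell$. One can restrict the loads, but the inequalities must then still be verified for \eqref{eq:gairing}. Lemma~\ref{lem:price} below is a certificate of the same kind, in which the optimal load and the overlap never appear.

Several of our ingredients are borrowed. Accounting for welfare as prices plus utilities follows the analysis of online matching by Eden et al.\ \cite{EFFS}, which builds on \cite{DJK}; for duality arguments in games see \cite{KM,Thang}. The recursion for $\fs{\ell}$ is Gairing's. The convergence argument is that of \cite{PM}, based on Rosenthal's potential \cite{Rosenthal}, with ties made explicit. The example that we use for $\poa(\fs{\ell},\ell)$ appears in \cite{RPM}, and cyclic examples like that of Appendix~\ref{app:B} are standard \cite{PartI}. The simplification comes from combining the series with the prices.

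\section{Learning an unknown cardinality}
\label{sec:learning}
This section presents the two tools, the algorithm and the main theorem.

\subsection{A series and a price inequality}
For $\ell\ge2$ and $j\in\mathbb{N}$, let
\begin{equation}
\label{eq:series}
S_\ell(j)=\sum_{s=0}^{\infty}\ \prod_{i=0}^{s}\frac{1}{\min\{j+i,\ell\}} .
\end{equation}
For instance, $S_3(1)=1+\frac12+\frac1{2\cdot3}+\frac1{2\cdot3\cdot3}+\dots=\frac74$. Put $\chi_\ell=1/S_\ell(1)$ for $\ell\ge2$, and $\chi_1=0$.

\begin{prop}
\label{prop:series}
For $\ell\ge2$ and all $j\in\mathbb{N}$ we have $\fs{\ell}(j)=S_\ell(j)/S_\ell(1)$. Moreover, for every $\ell\ge1$:
\begin{itemize}
\item[i)] $\fs{\ell}$ is a distribution rule;
\item[ii)] $\Delta_{\fs{\ell}}(j)=\chi_\ell$ for all $j\in[\ell]$;
\item[iii)] $\chi_\ell<\chi_{\ell+1}$.
\end{itemize}
\end{prop}

The second tool applies to arbitrary rules, which may differ from one resource to the next.

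\begin{lemma}
\label{lem:price}
If $a$ is an equilibrium of the game with distribution rules $\{f_r\}_{r\in\mR}$, then
\[
W(\aopt)\le\sum_{r:\,|a|_r\ge1}v_r\bigl(1+\Delta_{f_r}(|a|_r)\bigr).
\]
\end{lemma}
Both statements are proved in Appendix~\ref{app:A}.

\subsection{The algorithm}
Algorithm~\ref{alg:learning} is the algorithm of \cite{PM}. Each resource keeps a counter $x_r(t)$, equal to its largest load so far, and uses the rule $\fs{x_r(t)}$. The agents best respond in turn.\footnote{The pseudocode in \cite{PM} prints the load in line 4 as $|a_t|_r$. Its text and proofs use a best response, that is, the load after the move, and so do we.}

\begin{algorithm}[h]
\caption{Cardinality learning \cite{PM}}
\label{alg:learning}
\begin{algorithmic}[1]
\State Pick any $a_0\in\mA$ and set $x_r(0)\gets|a_0|_r$ for all $r$
\For{$t=0,1,2,\dots$}
\State $i\gets1+(t\bmod n)$
\State Pick $b^i\in\mA^i$ maximising
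\Statex \hspace{14mm}$\sum_{r\in b^i}v_r\fs{x_r(t)}\bigl(|(b^i,a_t^{-i})|_r\bigr)$
\State $a_{t+1}\gets(b^i,a_t^{-i})$
\State $x_r(t+1)\gets\max\{x_r(t),|a_{t+1}|_r\}$ for all $r$
\EndFor
\end{algorithmic}
\end{algorithm}

A tie-breaking rule is assumed in \cite{PM} but not specified. We require only that each agent has a fixed ranking of its actions, and switches to an action of equal utility only if that action ranks higher. This covers both a fixed priority order and keeping the current action whenever it is a best response.\footnote{Some such condition is necessary. Two agents, each indifferent between two private resources, cycle forever if the first copies the index chosen by the second and the second picks the opposite index.}

\subsection{Convergence and efficiency}
We can now state the main result, which is \cite[Thm.~2]{PM}.

\begin{thm}
\label{thm:alg}
Run Algorithm~\ref{alg:learning} from any initial allocation on a covering problem of cardinality $k$.
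\begin{itemize}
\item[i)] After finitely many steps the counters and the allocation are constant, say $x_r(t)=x_r^\infty$ and $a_t=a_e$. The allocation $a_e$ is an equilibrium of the game with rule $\fs{x_r^\infty}$ on each resource $r$.
\item[ii)] With $\km=\max_{r\in\mR}x_r^\infty$,
\[
\frac{W(a_e)}{W(\aopt)}\ge\poa(\fs{\km},\km)\ge\poa(\fs{k},k).
\]
\end{itemize}
\end{thm}
See Appendix~\ref{app:A} for the proof.

\begin{rmk*}
The reason for ii) is that Lemma~\ref{lem:price} evaluates $\Delta$ only at the equilibrium load. This load never exceeds the counter, and up to the counter $\Delta$ is constant. The proof in fact gives a finer bound,
\begin{equation}
\label{eq:local}
W(\aopt)\le\sum_{r:\,|a_e|_r\ge1}v_r\,(1+\chi_{x_r^\infty}),
\end{equation}
in which each covered resource is charged according to its own counter. It works unchanged for any order of play in which every agent is called infinitely often.
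\end{rmk*}

\section{Designing with an upper bound:\\ the tradeoff revisited}
\label{sec:tradeoff}
Suppose now that one rule must be fixed in advance, knowing only that $k\le\ku$. We compare the two designs considered in \cite{PM}.

\subsection{The two designs}
The cautious design is $\fs{\ku}$. The aggressive design bets on a value $\kd$ with $1<\kd<\ku$. It is the rule $f'_\kd$ that maximises $\poa(f,\ku)$ among the rules on $[\ku]$ that agree with $\fs{\kd}$ on $[\kd]$. In \cite{PM} it is computed from the Karush--Kuhn--Tucker conditions, and compared with $\fs{\ku}$ by an induction on factorial sums. The next description avoids both steps.

\begin{prop}
\label{prop:splice}
Let $\lambda=\fs{\kd}(\kd)/\fs{\ku}(\kd)$. Then $\lambda>1$, and the maximiser $f'_\kd$ is unique and given by
\begin{equation}
\label{eq:splice}
f'_\kd(j)=\begin{cases}\fs{\kd}(j)& j\le\kd,\\[1mm] \lambda\fs{\ku}(j)& j\ge\kd.\end{cases}
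\end{equation}
\end{prop}

\subsection{Comparison of the guarantees}
The following is \cite[Thm.~1]{PM}.\footnote{The restriction $k\ge2$ is implicit there. For $k=1$ every rule has price of anarchy $1$.}

\begin{thm}
\label{thm:tradeoff}
Let $2\le k\le\ku$.
\begin{itemize}
\item[i)] $\poa(\fs{\ku},k)=\poa(\fs{\ku},\ku)\le\poa(\fs{k},k)$, and the inequality is strict unless $k=\ku$.
\item[ii)] If $1<\kd<k$, then
\[
\poa(f'_\kd,k)=\poa(f'_\kd,\ku)<\poa(\fs{\ku},k).
\]
If $k\le\kd<\ku$, then
\[
\poa(f'_\kd,k)=\poa(\fs{\kd},\kd)>\poa(\fs{\ku},k).
\]
\end{itemize}
\end{thm}
Both results are proved in Appendix~\ref{app:A}.

\section{Conclusion}
The guarantee for cardinality learning follows from two facts. At an equilibrium, the optimal welfare is at most the sum of prices and utilities, to which a covered resource contributes $1+\Delta$ times its value. For the rule $\fs{\ell}$, the quantity $\Delta$ equals $\chi_\ell$ at every load from $1$ to $\ell$, and $\chi_\ell$ increases with $\ell$. The same two facts account for the risk and the reward of guessing the cardinality.

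\appendices
\section{}
\label{app:A}
The first three proofs establish Theorem~\ref{thm:alg} and use nothing else. The last two also use Lemma~\ref{lem:exact} of Appendix~\ref{app:B}.

\section*{Proof of Proposition~\ref{prop:series}}
\begin{proof}
For $\ell=1$, claims i) and ii) are immediate, so let $\ell\ge2$. If $j\le\ell$, the terms of \eqref{eq:series} are $(j-1)!/i!$ for $i=j,\dots,\ell-1$, followed by a geometric tail with sum
\[
\frac{(j-1)!}{(\ell-1)!}\sum_{h\ge1}\ell^{-h}=\frac{(j-1)!}{(\ell-1)(\ell-1)!}.
\]
Thus $S_\ell(j)/S_\ell(1)$ is the expression \eqref{eq:gairing}. If $j\ge\ell$, then $S_\ell(j)=S_\ell(\ell)$, which matches the constant extension.

Every term of \eqref{eq:series} is positive and non-increasing in $j$, which gives i). For $j\le\ell$, pulling out the common factor $1/j$ gives
\[
jS_\ell(j)=1+S_\ell(j+1),
\]
and division by $S_\ell(1)$ gives ii). Replacing $\ell$ by $\ell+1$ increases no term and strictly decreases the term $s=\ell$. Together with $\chi_2>0=\chi_1$, this gives iii).
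\end{proof}

\section*{Proof of Lemma~\ref{lem:price}}
\begin{proof}
Write $j_r=|a|_r$ and give resource $r$ the price
\[
p_r=v_r\bigl(1-f_r(j_r+1)\bigr)\in[0,v_r].
\]
A unilateral move raises each load by at most one, so the mover receives at least $v_r-p_r$ from each resource it selects. Since $a$ is an equilibrium,
\[
u^i(a)\ge u^i(\aopt^i,a^{-i})\ge\sum_{r\in\aopt^i}(v_r-p_r).
\]
Split the value of each resource covered by $\aopt$ into its non-negative parts $p_r$ and $v_r-p_r$. Then
\begin{align*}
W(\aopt)&\le\sum_{r\in\mR}p_r+\sum_{i}\sum_{r\in\aopt^i}(v_r-p_r)\\
&\le\sum_{r\in\mR}p_r+\sum_iu^i(a).
\end{align*}
In the last line, a resource with $j_r=0$ contributes $p_r=0$. Any other contributes $p_r+j_rv_rf_r(j_r)=v_r(1+\Delta_{f_r}(j_r))$.
\end{proof}

\section*{Proof of Theorem~\ref{thm:alg}}
\begin{proof}
i) The counters are non-decreasing integers bounded by $k$, so they are eventually constant. From then on, a move changes
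\[
\Phi(a)=\sum_{r\in\mR}v_r\sum_{j=1}^{|a|_r}\fs{x_r^\infty}(j)
\]
by exactly the change in the mover's utility. Each change of action therefore raises $\Phi$, or keeps $\Phi$ fixed and raises the sum of the ranks of the chosen actions. As $\mA$ is finite, the changes stop at some allocation $a_e$. Every agent is called again and stays, so $a_e$ is an equilibrium.

ii) By construction $|a_e|_r\le x_r^\infty$. Lemma~\ref{lem:price} and Proposition~\ref{prop:series}\,i),\,ii) thus give \eqref{eq:local}. In particular $a_e$ covers some resource, so $1\le\km\le k$. By Proposition~\ref{prop:series}\,iii),
\[
\frac{W(a_e)}{W(\aopt)}\ge\frac1{1+\chi_\km}\ge\frac1{1+\chi_k}.
\]
It remains to check that, for every $\ell\ge1$,
\begin{equation}
\label{eq:poastar}
\poa(\fs{\ell},\ell)=\frac1{1+\chi_\ell}.
\end{equation}
In a problem of cardinality $\ell$ all loads are at most $\ell$, so Lemma~\ref{lem:price} and Proposition~\ref{prop:series}\,ii) again give ``$\ge$''. For ``$\le$'', let $\ell$ agents have access to a common resource of value $1$, and let all but one of them have the alternative of a private resource of value $\fs{\ell}(\ell)$. The cardinality is $\ell$, and everyone choosing the common resource is an equilibrium of welfare $1$. The optimal welfare is $1+(\ell-1)\fs{\ell}(\ell)=1+\Delta_{\fs{\ell}}(\ell)=1+\chi_\ell$.
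\end{proof}

\section*{Proof of Proposition~\ref{prop:splice}}
\begin{proof}
By Proposition~\ref{prop:series}\,ii), the difference $d=\fs{\kd}-\fs{\ku}$ satisfies $d(1)=0$ and $d(j+1)=jd(j)+\chi_\ku-\chi_\kd$ for $j\in[\kd]$. Since $\chi_\ku>\chi_\kd$, we get $d(\kd)>0$, that is, $\lambda>1$.

Let $g$ be the right hand side of \eqref{eq:splice}. Its two pieces are non-increasing and agree at $\kd$, so $g$ is a distribution rule, and it is constant from $\ku$ on. Moreover,
\begin{equation}
\label{eq:deltag}
\Delta_g(j)=\begin{cases}\chi_\kd& j<\kd,\\ \lambda\chi_\ku& j\in[\kd,\ku].\end{cases}
\end{equation}
Hence $\chi(g,\ku)=\lambda\chi_\ku$, in the notation of Lemma~\ref{lem:exact}.

Let $f$ be a rule on $[\ku]$ that agrees with $g$ on $[\kd]$ and has $\poa(f,\ku)\ge\poa(g,\ku)$. By Lemma~\ref{lem:exact}, $\Delta_f\le\Delta_g$ on $[\kd,\ku]$. For $h=f-g$ this reads
\[
h(j+1)\ge jh(j),\qquad j\in[\kd,\ku].
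\]
Since $h(\kd)=0$, the function $h$ is non-negative and non-decreasing on $[\kd,\ku]$. Since $h(\ku+1)=h(\ku)$, the case $j=\ku$ forces $h(\ku)\le0$. Hence $f=g$.
\end{proof}

\begin{rmk*}
With $\kd=1$ and $\lambda=1$, the last paragraph also recovers Gairing's theorem that $\fs{\ku}$ is optimal.
\end{rmk*}

\section*{Proof of Theorem~\ref{thm:tradeoff}}
\begin{proof}
By Lemma~\ref{lem:exact} it suffices to compare values of $\chi(f,k)$. As $f(k+1)\le f(k)$, every rule satisfies
\begin{equation}
\label{eq:bracket}
\max_{j\in[k-1]}\Delta_f(j)\le\chi(f,k)\le\max_{j\in[k]}\Delta_f(j).
\end{equation}

i) For $f=\fs{\ell}$ and $2\le k\le\ell$, both ends of \eqref{eq:bracket} equal $\chi_\ell$. Take $\ell=\ku$ and $\ell=k$, and apply Proposition~\ref{prop:series}\,iii).

ii) If $\kd<k\le\ku$, then by \eqref{eq:deltag} both ends of \eqref{eq:bracket} for $f=f'_\kd$ equal $\lambda\chi_\ku$. This value does not depend on $k$ and exceeds $\chi_\ku$. If $k\le\kd$, then $f'_\kd=\fs{\kd}$ on $[k]$, so $\chi(f'_\kd,k)=\chi(\fs{\kd},k)=\chi_\kd<\chi_\ku$.
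\end{proof}

\section{An auxiliary lemma}
\label{app:B}
The following formula is known \cite{Gairing09,RPM,PartII}. It is used only for Section~\ref{sec:tradeoff}, and we prove it for completeness.

\begin{lemma}
\label{lem:exact}
For every distribution rule $f$ and every $k\in\mathbb{N}$, we have $\poa(f,k)=1/(1+\chi(f,k))$, where
\[
\chi(f,k)=\max_{j\in[k]}\bigl\{jf(j)-f(\min\{j+1,k\})\bigr\}.
\]
\end{lemma}
\begin{proof}
Neither side depends on the values of $f$ beyond $k$, so assume they all equal $f(k)$. Then $\chi(f,k)=\max_{j\in[k]}\Delta_f(j)$, and Lemma~\ref{lem:price} gives ``$\ge$''.

Conversely, fix $j\in[k]$ and put $\delta=\Delta_f(j)\ge0$. Take $k$ agents and $k$ resources of value $1$, both indexed modulo $k$, and give agent $i$ a private resource $q_i$ of value $\delta$. Agent $i$ has the two actions
\[
a^i=\{i+1,\dots,i+j\},\qquad b^i=\{i,q_i\}.
\]
Add one common resource of value $0$ to all actions, so that the cardinality is exactly $k$. Under $a$, each unit resource has load $j$ and each agent earns $jf(j)$. Switching to $b^i$ earns $\delta+f(\min\{j+1,k\})=jf(j)$ as well. So $a$ is an equilibrium with $W(a)=k$, whereas $W(b)=k(1+\delta)$.
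\end{proof}

\end{document}
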